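# Computational complexity of covering regular trees under a promise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A covering projection is a locally bijective homomorphism between graphs, which may have multiple edges, loops and semi-edges. Bok, Fiala, Jedličková and Kratochvíl proved that it is NP-complete to decide whether a simple graph covers a fixed $d$-regular tree, that is, a tree completed by semi-edges to a $d$-regular graph with $d\ge3$. We show that it is NP-hard even to distinguish the graphs that cover the tree from those that cover nothing except themselves and one-vertex graphs with a loop. In particular, it is NP-hard to $d$-edge-color a graph that is promised to cover the tree.

We prove a similar gap for every connected target of minimum degree at least three that meets the local hardness conditions of Klavík, Klavíková and Kratochvíl. For regular targets and bipartite inputs this gap is the largest possible, and it gives a complete classification of the promise covering problem.

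## 1 Introduction

A graph $G$ covers a graph $H$ if it can be mapped onto $H$ so that the edges at each vertex correspond bijectively to the edges at its image. Abello, Fellows and Stillwell [1] asked for the complexity of $H$-COVER, the problem of deciding whether an input graph covers a fixed graph $H$. The problem is NP-complete for all simple connected regular graphs of degree at least three [8, 12]. Targets with semi-edges were first treated in [4]. They capture edge coloring: a simple $d$-regular graph is $d$-edge-colorable exactly when it covers a single vertex with $d$ semi-edges, and testing this is NP-complete for $d\ge 3$ [9, 14].

For a simple tree $T$ of maximum degree $\Delta\le d$, let $T^{\uparrow d}$ be the $d$-regular graph obtained by adding semi-edges to $T$. Bok, Fiala, Jedličková and Kratochvíl [5] call it a *regular tree*. They proved that $T^{\uparrow d}$-COVER is NP-complete for simple inputs whenever $d\ge3$.

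Recently Klavík, Klavíková and Kratochvíl [11] proved a P/NP-complete dichotomy for all connected targets without semi-edges. They also gave two explicit sufficient conditions for hardness, called (U) and (B). Call a vertex a *fork* if at least three of its edge ends lead into one block of the degree partition and do not all lead to the same vertex. For uncolored graphs of minimum degree at least three, "(U) or (B)" says precisely that the target has a fork. A connected regular graph of degree at least three has a fork unless it has one vertex or is the *dipole*, two vertices joined by parallel edges. Applied to $H\times K_2$, the results of [11] therefore already contain the theorem of [5] for trees with at least two vertices, as well as the conjecture that closes [5].

These results concern one target at a time. They leave open whether a cover of $H$ can be mapped efficiently onto some simpler graph. If $H$ covers $K$, this is the following promise problem.

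> **Problem:** $(H,K)$-COVER
> **Input:** A graph $G$ that either covers $H$ or does not cover $K$.
> **Question:** Does $G$ cover $H$?

### Our results and motivation

We prove hardness against all graphs $K$ at once, with no bound on their size.

**Theorem 1.** *Let $T$ be a simple tree of maximum degree $\Delta$, let $d\ge\max\{\Delta,3\}$, and let $g\ge3$. For connected simple $d$-regular graphs $G$ of girth at least $g$, it is NP-hard to distinguish the following cases.*

- *Yes: $G$ covers $T^{\uparrow d}$.*
- *No: every graph covered by $G$ is isomorphic to $G$, or has one vertex and at least one loop.*

A no-instance is thus not even $d$-edge-colorable. Every yes-instance covers the one-vertex graph with $\lfloor d/2\rfloor$ loops and $d \bmod 2$ semi-edges, and this property can be tested in polynomial time [4]. Unless P = NP, that exception cannot be dropped. For $d=3$ it is the only one-vertex exception, so the theorem is then optimal.

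**Theorem 2.** *Let $H$ be a connected graph of minimum degree at least three that has a fork, and let $g\ge3$. For connected simple bipartite graphs $G$ of girth at least $g$ with more vertices than $H$, it is NP-hard to distinguish the following cases.*

- *Yes: $G$ covers $H$.*
- *No: $G$ covers no graph with a fork other than itself.*

For $d$-regular $H$ this is optimal. Every $d$-regular bipartite graph covers the $d$-regular dipole and all $d$-regular one-vertex graphs, and a no-instance covers no other smaller graph.

Both reductions have linear size, and they can make $G$ larger than any given constant. A regular tree covers no graph with a loop, since the preimage of a loop contains a cycle. Hence we obtain the following.

**Corollary 3.** *Let $H$ and $K$ be connected $d$-regular graphs with $d\ge3$ such that $H$ covers $K$.*

1. *If $H$ is a regular tree, then $(H,K)$-COVER is NP-hard for simple inputs.*
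2. *For simple bipartite inputs, $(H,K)$-COVER is polynomial-time solvable if $K$ has one vertex or is the dipole, and it is NP-hard otherwise.*

Section 2 fixes notation. Section 3 builds gadgets that work against all targets up to a given size, and Section 4 disposes of larger targets. Theorem 2 is proved in Section 5 and Theorem 1 in Section 6. Section 7 states what remains open.

## 2 Preliminaries

All graphs are finite, all targets are connected, and $[m]=\{1,\dots,m\}$.

A *graph* consists of vertices and *darts*. Each dart $h$ has a vertex as its *tail* and a *reverse* dart $\bar h$, with $\bar{\bar h}=h$. The *head* of $h$ is the tail of $\bar h$. The set $\{h,\bar h\}$ is a *semi-edge* if $h=\bar h$, a *loop* if $h\ne\bar h$ and their tails agree, and an *edge* otherwise. The darts *at* $u$ are those with tail $u$. We write $N_K(u)$ for the multiset of their heads in the graph $K$.

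A *covering projection* $f\colon G\to K$ maps vertices to vertices and darts to darts, commutes with tails and reversal, and is bijective on the darts at each vertex. The resulting notion of covering is that of [5]. All vertex fibers of $f$ have the same size, and $f$ maps the multiset $N_G(v)$ onto $N_K(f(v))$. If $H$ is connected and not bipartite, then $H\times K_2$ is a connected bipartite cover of $H$.

The *degree partition* of $H$ is the coarsest partition into blocks $V_1,V_2,\dots$ such that each vertex of $V_i$ has the same number $m_{ij}$ of darts with heads in $V_j$. We use two standard facts [7, 11]. A partition of another graph with the same numbers $m_{ij}$ is the degree partition of that graph. Covering projections preserve these numbers and map blocks onto the corresponding blocks. The index of the block of a vertex is its *sort*, and the sort of the head of a dart is its *kind*.

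**Proposition 4.** *Every connected bipartite graph of minimum degree at least three has a 3-connected simple cover of girth at least $g$.*

*Proof.* A connected cover of girth at least $g\ge 3$ exists because free groups are residually finite. Amit and Linial [2] proved that almost all large covers of a connected simple graph of minimum degree $\delta\ge3$ are $\delta$-connected. Taking a cover does not decrease the girth. ∎

We reduce from POSITIVE 1-IN-3-SAT [16]. An instance $\Phi$ is a family of triples of variables, called clauses. It is *satisfiable* if some truth assignment makes exactly one variable of each clause true.

From now on, $g\ge3$ and a connected graph $H$ of minimum degree at least three are fixed. To each sort $i$ we attach a set of *ports*, of which $m_{ij}$ have kind $j$. Ports serve as placeholders for darts.

## 3 Split multicovers

Multicovers and their splitting were introduced in [12]. They were extended to multigraphs in [6] and to irregular targets in [11]. Part (a) of the next lemma is a statement of that kind, which we prove by a counting argument in the style of Leighton [13]. Part (b) is what makes our gadgets independent of the target.

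**Lemma 5.** *For every sort $i$ and every $n$ there is a 3-connected simple bipartite graph $M$ of girth at least $g$, with a vertex $w$ of sort $i$ and neighbors $w_1,\dots,w_k$, such that the following hold.*

*(a) Every kind-preserving bijection from the darts at $w$ to the darts at a vertex of sort $i$ in $H$ extends to a covering projection $M\to H$.*

*(b) Let $A$ be a symmetric matrix over $\mathbb F_2$ of order $r\le n$, and let $\theta_1,\dots,\theta_k\in\mathbb F_2^r$ have sum zero. Then there is $\Theta\colon V_M\to\mathbb F_2^r$ with $\Theta(w)=0$, with $\Theta(w_l)=\theta_l$ for all $l$, and with*
$$\sum_{v'\in N_M(v)}\Theta(v')=A\Theta(v)\qquad\text{for all }v\in V_M.$$

*Proof.* A *scheme* consists of the following data:

- a finite nonempty set $\Omega_j$ for each sort $j$;
- label sets $L_{jl}$ for $m_{jl}>0$, with mutually inverse bijections $L_{jl}\to L_{lj}$ called reversal;
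- for each port of sort $j$ and kind $l$, a labeling map $\Omega_j\to L_{jl}$ whose fibers all have the same size.

In our first scheme, an element of $\Omega_j$ is a vertex $u\in V_j$ together with a kind-preserving bijection from the ports to the darts at $u$. The set $L_{jl}$ consists of the darts from $V_j$ to $V_l$, and each port is labeled by its dart.

Every matrix $A$ as in (b) gives another scheme. Here $\Omega_j$ consists of the tuples $(\alpha,(\beta_p)_p)$ of vectors, with one $\beta_p$ for each port $p$, such that $\sum_p\beta_p=A\alpha$. The label of $p$ is $(\alpha,\beta_p)$, and reversal exchanges the two entries. There are at least two ports, so each labeling map is a linear surjection and has equal fibers.

A coordinatewise product of schemes is a scheme. Take the product of enough copies of these finitely many schemes that some $\omega\in\Omega_i$ has, among its coordinates, every element of the set $\Omega_i$ of each of them.

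Let $N$ be a common multiple of the numbers $|\Omega_j|$. On each of two sides, take $N|V_j|$ vertices of sort $j$ and distribute the elements of $\Omega_j$ evenly among them. On either side, each label in $L_{jl}$ occurs on $N|V_j|m_{jl}/|L_{jl}|$ ports. This number is symmetric in $j$ and $l$. We can therefore join the ports of the two sides in pairs with mutually reverse labels.

In the resulting bipartite graph, each coordinate from the first scheme is a covering projection to $H$. Each coordinate from the scheme of $A$ gives a solution $\Theta(v)=\alpha$ of the equations in (b). So the component of a vertex $w$ carrying $\omega$ satisfies (a) and (b). Both properties pass to connected covers, and Proposition 4 finishes the proof. ∎

**Lemma 6.** *Let $G$ contain $M-w$ as an induced subgraph, attached to the rest of $G$ by exactly the edges $w_1o_1,\dots,w_ko_k$. If $f\colon G\to K$ is a covering projection and $|V_K|\le n$, then $f(o_1)=\dots=f(o_k)$.*

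*Proof.* Let $A_{uu'}$ be the number of darts from $u$ to $u'$ in $K$, modulo 2, and let $e_u$ be the unit vector of $u$. On functions $\Psi\colon V_M\to\mathbb F_2^{V_K}$ define
$$(\mathcal L\Psi)(v)=A\Psi(v)+\sum_{v'\in N_M(v)}\Psi(v').$$
This operator is self-adjoint for the standard bilinear form.

Put $\Psi(w)=0$ and $\Psi(v)=e_{f(v)}$ for $v\neq w$. Since $f$ is a covering projection, $(\mathcal L\Psi)(w_l)=e_{f(o_l)}$, and $\mathcal L\Psi$ vanishes outside $\{w,w_1,\dots,w_k\}$. For $l\ne1$, apply Lemma 5(b) with $\theta_1=\theta_l=e_{f(o_1)}$ and all other vectors zero. Then
$$0=\langle\mathcal L\Theta,\Psi\rangle=\langle\Theta,\mathcal L\Psi\rangle=1+e_{f(o_1)}\cdot e_{f(o_l)},$$
so $f(o_l)=f(o_1)$. ∎

We describe our instances by skeletons. A *skeleton* $Z$ consists of *nodes*, each with a sort and a copy of the ports of that sort. Some ports at distinct nodes are paired into *links* of two types.

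- A *straight* link pairs a port of sort $i$ and kind $j$ with a port of sort $j$ and kind $i$.
- A *folded* link pairs two ports of the same sort and the same kind.

The remaining ports are *free*. A *labeling* of $Z$ assigns to each node a vertex of $H$ of its sort, and maps the ports of the node bijectively, preserving kinds, to the darts at that vertex. The two ports of a straight link must get mutually reverse darts. The two ports of a folded link must get the same dart.

The graph $G(Z)$ contains, for each node $z$, a single vertex $z^+$ and a copy $z^-$ of $M-w$, where $M$ is given by Lemma 5 for the sort of $z$. The value of $n$ will be fixed in Section 4. Match the ports of $z$ with the darts at $w$, preserving kinds. For a port $p$ of $z$, put $p^+=z^+$, and let $p^-$ be the corresponding neighbor of $w$ in $z^-$. Add the edges

- $p^+q^+$ and $p^-q^-$ for each straight link $\{p,q\}$;
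- $p^+q^-$ and $p^-q^+$ for each folded link $\{p,q\}$;
- $p^+p^-$ for each free port $p$.

**Lemma 7.** *Let $Z$ be a connected skeleton that has a free port and whose straight links form a forest.*

*(a) $G(Z)$ is connected and simple, has girth at least $g$, and has the same numbers $m_{ij}$ as $H$.*

*(b) If $Z$ has a labeling, then $G(Z)$ covers $H$.*

*(c) If the nodes can be 2-colored so that exactly the straight links join different colors, then $G(Z)$ is bipartite.*

*Proof.* (a) Connectivity and the numbers $m_{ij}$ are immediate from the construction. The vertices $z^+$ induce a forest, so every cycle meets some $z^-$. The cycle either stays in $z^-$, or contains a path in $M-w$ between two neighbors of $w$ together with two further edges. In both cases its length is at least $g$.

(b) Map $z^+$ and its darts as the labeling prescribes. On $z^-$ use a covering projection $M\to H$ that extends the same bijection at $w$. If $p$ has label $h$, then the new dart at $p^+$ maps to $h$ and the new dart at $p^-$ maps to $\bar h$. Hence the two darts of every added edge have mutually reverse images.

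(c) Give $z^+$ the color of $z$. Color $z^-$ by the bipartition of $M$ in which $w$ has the color of $z$. ∎

## 4 Large targets

Lemma 6 applies only to targets of bounded size. We exclude the others by inserting a long chain of asymmetric pieces.

Fix sorts $i_0,j_0$ with $m_{i_0j_0}>0$. Let $M_1$ be given by Lemma 5 for the sort $i_0$ and $n=1$. Put $a=w$, let $b$ be a neighbor of $a$ of sort $j_0$, and let $c$ be another neighbor. Take two copies of $M_1$ and replace the two copies of $ac$ by two *crossing* edges, each joining $a$ in one copy to $c$ in the other. This gives a double cover $M_0$ of $M_1$. We use $a,b$ for the vertices of the first copy and put $W=M_0-ab$.

Deleting a non-crossing edge from $M_0$ leaves a 2-edge-connected graph. Indeed, $M_1$ is 3-edge-connected, and a cycle through $ac$ can be rerouted through the other copy. So the crossing edges form the only 2-edge-cut of $M_0$. They meet $a$ but not $b$. Consequently:

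> $W$ is 2-edge-connected and has no automorphism exchanging $a$ and $b$. (∗)

From now on we use $n=|V_{M_0}|$ in the construction of $G(Z)$.

Let $Z$ be as in Lemma 7, with a chosen straight link $\{p,q\}$ between the sorts $i_0$ and $j_0$. Write the edge $p^-q^-$ as $xy$, where $x$ has the sort of $b$ and $y$ has the sort of $a$. Replace this edge by copies $W^1,\dots,W^t$ of $W$ and the edges
$$xa^1,\ b^1a^2,\ \dots,\ b^{t-1}a^t,\ b^ty,$$
where $t$ is any integer with $tn>|V_{G(Z)}|$. Denote the result by $G^*(Z)$.

Lemma 7 remains true for $G^*(Z)$. For part (b), map every copy of $W$ by a covering projection $M_0\to H$ that sends the dart from $a$ to $b$ to the image of the dart from $y$ to $x$. It exists by Lemma 5(a).

**Lemma 8.** *If $f\colon G^*(Z)\to K$ is a covering projection, then $|V_K|\le n$, or $K$ covers $M_0$, or $f$ is an isomorphism.*

*Proof.* Assume $|V_K|>n$.

*Claim. The map $f$ is injective on each copy of $W$.*

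Let $\nu(u)$ count the vertices of the copy that map to $u$. Let $o(h)$ count how many of the two darts leaving the copy map to $h$. If $h$ leads from $u$ to $v$, then counting the edges of the copy over $h$ gives
$$\nu(u)-o(h)=\nu(v)-o(\bar h).$$
Hence the sum of $|\nu(u)-\nu(v)|$ over all edges $uv$ of $K$ is at most 2.

The function $\nu$ vanishes somewhere. Suppose it also takes a value at least 2. Then $\nu\le2$, and exactly one edge leaves each of the sets $\{\nu\ge1\}$ and $\{\nu=2\}$. Let $h$ be the dart leaving the second set, and let $v$ be its head.

If $\nu(v)=1$, then $o(\bar h)=0$ and exactly one edge of the copy lies over $h$. That edge is a bridge of $W$. If $\nu(v)=0$, then the two sets coincide and $o(h)=2$. Exchanging the two vertices of each fiber is then an automorphism of $W$ that exchanges $a$ and $b$. Both cases contradict (∗), and the claim follows.

If $f$ is injective on the whole chain, then $K$ has more than half as many vertices as $G^*(Z)$, so $f$ is an isomorphism. Otherwise let $j\ge2$ be least such that $f$ is not injective on $W^1\cup\dots\cup W^j$. Let $U$ be the part of the chain formed by the first $j-1$ copies, and put $S=f(V_U)$.

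Let $h_0$ and $h$ be the images of the darts leaving $U$ at $a^1$ and at $b^{j-1}$. All other darts with tail in $S$ are images of darts of $U$, and these are closed under reversal. So there are three cases.

*The dart $h$ leaves $S$.* The 2-edge-connected graph $f(W^j)$ contains the head of $h$ but not the edge of $h$. At most one other edge leaves $S$. Hence $f(W^j)$ avoids $S$, contrary to the choice of $j$.

*The dart $h$ is a semi-edge.* Then $f(a^j)=f(b^{j-1})$, and at most one edge leaves $f(W^{j-1})$. By 2-edge-connectivity and equality of sizes, $f(W^j)=f(W^{j-1})$. This yields an automorphism of $W$ taking $a$ to $b$. It preserves $\{a,b\}$, because these are the only vertices whose degree in $W$ is smaller than the degree of their image. This contradicts (∗).

*The reverse of $h$ is $h_0$.* Then $K$ is a closed ring of $j-1$ copies of $W$, so it covers $M_0$. ∎

## 5 Targets with a fork

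We first need a coloring problem that stays hard when colors may be merged. The tables in the following proof are the standard device for promise constraint satisfaction, see [3].

**Lemma 9.** *Fix $m\ge3$. From $\Phi$ one can construct in linear time a family of $m$-tuples of variables with the following properties.*

*(a) If $\Phi$ is satisfiable, the variables can be colored from $[m]$ so that each tuple receives all $m$ colors.*

*(b) If some map $\varphi$ from the variables to any set gives all tuples the same nonconstant multiset of values, then $\Phi$ is satisfiable.*

*Proof.* For each clause $C$, take a table of variables $(C;\gamma)$ with $\gamma\in[m]^3$. For each variable $x$ of $\Phi$, take a table $(x;\alpha,\beta)$ with $\alpha,\beta\in[m]$. Whenever $x\in C$, identify $(x;\alpha,\beta)$ with $(C;\gamma)$, where $\gamma$ has $\beta$ in the position of $x$ and $\alpha$ elsewhere. For each $C$ and all permutations $\pi_1,\pi_2,\pi_3$ of $[m]$, include the tuple
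$$\big((C;\pi_1(l),\pi_2(l),\pi_3(l))\big)_{l\in[m]}.$$

(a) Color $(C;\gamma)$ by the entry of $\gamma$ in the position of the true variable of $C$. Color $(x;\alpha,\beta)$ by $\beta$ if $x$ is true and by $\alpha$ otherwise. These colors respect the identifications.

(b) Fix $C$, and let $F(\gamma)$ be the formal unit vector of $\varphi(C;\gamma)$. For $\beta\ne\beta'$ and $\delta\in[m]^2$, put $D(\delta)=F(\beta,\delta)-F(\beta',\delta)$.

Suppose $\delta$ and $\delta'$ differ in both entries. Some tuple contains $(\beta,\delta)$ and $(\beta',\delta')$. Replacing these by $(\beta',\delta)$ and $(\beta,\delta')$ gives another tuple. The two multisets of values agree, so $D(\delta)=D(\delta')$. Since $m\ge3$, for any two elements of $[m]^2$ there is a third that differs from both in both entries. Hence $D$ is constant.

It follows that if $F$ depends on its first coordinate, then it takes two different constant values on two slices $\gamma_1=\beta$ and $\gamma_1=\beta'$. The same holds for the other coordinates. Slices in different directions meet, so $F$ depends on at most one coordinate. As $F$ is not constant, it depends on exactly one.

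Declare $x$ true if $\varphi(x;\alpha,\beta)$ depends on $\beta$. Then every clause has exactly one true variable. ∎

**The constraints.** We now use variables that have sorts. A *constraint* $(x;(y_p)_p)$ has a *center* $x$ and one variable $y_p$ for each port $p$ of the sort of $x$. The sort of $y_p$ is the kind of $p$. The constraint *holds* for a sort-preserving map $\varphi$ into a graph $K$ if the values $\varphi(y_p)$ form the multiset $N_K(\varphi(x))$.

For each $u\in V_H$, take a variable $x_u$ of the sort of $u$. The *basic constraint* of $u$ has center $x_u$ and lists $x_{u'}$ for all $u'\in N_H(u)$, with multiplicity.

Next, for each $u$ and each $j$ such that $u$ has $m\ge3$ darts of kind $j$, take a fresh copy of the family from Lemma 9, with variables of sort $j$. For each of its tuples, add a copy of the basic constraint of $u$ in which the $m$ entries of sort $j$ are replaced by the tuple.

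If $\Phi$ is satisfiable, all constraints can be made to hold in $H$. Map $x_u$ to $u$, and map a variable of color $l$ in the copy for $(u,j)$ to the head of the $l$-th dart of kind $j$ at $u$.

**The combs.** A variable of sort $i$ is represented by a *comb*. This is a tree of nodes of sort $i$, joined by folded links, with a list of *terminal* ports of prescribed kinds. We need the following property. For any $u\in V_i$ and any choice of darts at $u$ for the terminals, respecting kinds, there is a labeling that assigns $u$ to all nodes and extends this choice.

Number the ports of sort $i$. Take a path with one node per terminal, linked alternately through ports 1 and 2. Attach a *tooth* to port 3 of each of these nodes, as follows.

- If the terminal and port 3 have different kinds, the tooth is one node, which carries the terminal.
- Otherwise the tooth is a path of two nodes, and the second carries the terminal. The two nodes are linked through ports of a different kind, if sort $i$ has more than one kind.

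Label all nodes of the path in the same way. In a two-node tooth, the inner link can receive a dart different from the two prescribed ones, either because its kind differs or because the degree is at least three. This proves the property. Every tooth has a free port.

**The skeleton $Z_\Phi$.** For each constraint $(x;(y_p)_p)$, add nodes $z_0$ and $z_q$ of the sort of $x$, where $q$ ranges over the ports. Join each port $p$ of $z_0$ by a straight link to a new terminal of the comb of $y_p$. Do the same for $z_q$, except that its port $q$ is joined by a folded link to a new terminal of the comb of $x$.

This skeleton is connected and has linear size. Its straight links form stars, and one of them joins the sorts $i_0$ and $j_0$. If all constraints can be made to hold in $H$, then $Z_\Phi$ has a labeling: label the nodes of each constraint by the darts that witness it, and extend over the combs.

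**Lemma 10.** *Let $Z$ be $Z_\Phi$, possibly extended by further terminals and by further nodes attached to them. If $G^*(Z)$ covers a graph $K$ that has a fork and is not isomorphic to $G^*(Z)$, then $\Phi$ is satisfiable.*

*Proof.* Since $K$ has a fork, some $m_{ij}$ is at least 3. Hence the simple graph $M_0$ has a fork too. By Lemma 8 we may assume that $|V_K|\le n$. Let $f$ be the covering projection.

By Lemma 6, all outer neighbors of $z^-$ have the same image, which we denote by $f(z^-)$. A free port of $z$ gives $f(z^+)=f(z^-)$. A folded link between $z$ and $z'$ gives $f(z^\pm)=f(z'^\mp)$. The chain replaces none of the edges involved. Thus $f(z^+)$ is constant on the comb of a variable $x$, together with the nodes $z_q$ attached to it by folded links. Call this value $\varphi(x)$.

Consider a constraint with center $x$ and $k$ ports, and let $B$ be the multiset of the values $\varphi(y_p)$. Local bijectivity at $z_0^+$ and at the vertices $z_q^+$ gives:

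1. $B=N_K(v)$ for some vertex $v$ of the sort of $x$;
2. after any one entry is removed, $B$ is a submultiset of $N_K(\varphi(x))$.

Suppose that the constraint fails. Then some vertex $s$ occurs more often in $B$ than in $N_K(\varphi(x))$. By property 2, all entries of $B$ equal $s$, and $s$ occurs exactly $k-1$ times in $N_K(\varphi(x))$. So a constraint can fail only if the value of its center has a neighbor whose multiplicity is one less than the degree of that value.

By property 1, the vertex $s$ has $k$ darts to $v$. It also has $k-1\ge2$ darts to $\varphi(x)$, which differs from $v$ and has the same sort. Hence $s$ is a fork, and no constraint whose center has value $s$ can fail. Moreover, property 2 for the basic constraint with center $x$ shows that $s=\varphi(x_u)$ for some $u$.

If instead no constraint fails, then the set of values $\varphi(x_u)$ is closed under taking neighbors. It therefore equals $V_K$ and contains a fork.

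In either case there is $u$ such that $\varphi(x_u)$ is a fork, say for the block of sort $j$, and all constraints with center $x_u$ hold. All tuples in the copy for $(u,j)$ then have the same nonconstant multiset of values. Lemma 9(b) completes the proof. ∎

*Proof of Theorem 2.* Replacing $H$ by $H\times K_2$ if necessary, assume that $H$ is bipartite. Take $G=G^*(Z_\Phi)$.

Give $x_u$ the side of $u$, and give the variables in the copies for $(u,j)$ the opposite side. Give each comb the side of its variable and each constraint node the side of its center. Exactly the straight links change sides, so $G$ is bipartite. Lemma 7 gives the other required properties of $G$, and shows that $G$ covers $H$ if $\Phi$ is satisfiable. If $\Phi$ is not satisfiable, Lemma 10 shows that $G$ is a no-instance. ∎

## 6 Regular trees

Lemma 10 cannot exclude the one-vertex graph with $d$ semi-edges. For this we need hard instances of edge coloring in which one color class respects a bipartition known in advance.

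Until the proof of Theorem 1, graphs have no loops or semi-edges and have maximum degree at most $d$, where $d\ge 3$. A *coloring* is a proper edge coloring with colors from $[d]$.

**Proposition 11.** *From a CNF formula one can construct in linear time a graph $Y$, with a sign $+$ or $-$ on each vertex, such that the following hold.*

*(a) If the formula is satisfiable, then $Y$ has a coloring in which every edge of color 1 joins opposite signs.*

*(b) If $Y$ has a coloring, then the formula is satisfiable.*

*(c) The edges joining equal signs form a forest, and each component has a vertex of degree less than $d$.*

Following Holyer [9] and Leven and Galil [14], we carry truth values on pairs of edges. A *cable* of a gadget is an ordered pair of dangling edges. Two cables are joined by merging their first edges and their second edges. An unused cable ends in two new pendant vertices, which belong to the gadget. In a coloring, a cable is *active* if its two colors differ. It is *on* if they are $(2,3)$ and *off* if they are $(2,2)$.

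The following fact is well known, compare [15].

**Observation 12.** *A graph obtained from the Petersen graph by adding $d-3$ of its perfect matchings as parallel edges, with repetitions allowed, has no coloring.*

*Proof.* The Petersen graph has six perfect matchings. Each edge lies in exactly two of them, and any two of them share exactly one edge. Suppose the $i$-th matching is added $a_i$ times and occurs $b_i$ times as a color class. Then $b_i+b_j=1+a_i+a_j$ for all $i\ne j$. This forces $b_i-a_i=1/2$, which is impossible. ∎

Our first gadget plays the role of the inverting components of [9, 14]. Its construction uses the Hajós-type join of Jakobsen [10].

**Lemma 13.** *There is a gadget with two cables, the **excluder**, in which the cables are never both active. It has a coloring with the first cable on and the second off, and a coloring with the first off and the second on.*

*Proof.* Call a graph without isolated vertices *critical* if it has no coloring but all its proper subgraphs do. In a critical graph every vertex has two distinct neighbors, since otherwise a coloring of the rest would extend to it. We first find a critical graph with two vertices of degree 2.

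For $3\le k\le d$, take a graph from Observation 12 in which some vertex $m$ is joined to its neighbors $t,r,s$ by $d+1-k$, $1$ and $k-2$ edges, respectively. Deleting $m$ leaves nine vertices and $4d$ edges. In a coloring of this graph every color would be missing at exactly one vertex, so the coloring would extend to $m$. Hence there is none.

Deleting $t$ or $s$ as well leaves a colorable graph, because the Petersen graph minus two adjacent vertices is 3-edge-colorable. Therefore any critical subgraph $Q_k$ contains $t$ and $s$, with
$$\deg t\le k-1,\qquad \deg s\le d+2-k.$$

Choose a critical graph $X$ and distinct vertices $u,v$ that minimize $\deg u+\deg v$. Suppose that $k=\deg u\ge3$. Pick an edge $uu'$ of $X$ with $u'\ne v$, and an edge $ss'$ of $Q_k$ with $s'\ne t$. Delete both edges, identify $u$ with $s$, and add the edge $u's'$. The resulting graph $J$ has maximum degree at most $d$.

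In a coloring of $J$, the color of $u's'$ would have to appear at $u$ within $X$ and at $s$ within $Q_k$, since neither graph is colorable. So $J$ has no coloring.

On the other hand, $J-v$ has one. Color $X-v$, and let $c$ be the color of $uu'$. Color $Q_k-ss'$. A color missing at $s'$ is present at $s$. Permute the colors of $Q_k$ so that this color is $c$ and the other colors at $s$, at most $d-k$ in number, avoid the at most $k$ colors at $u$. Then give $u's'$ the color $c$. Exchanging the roles of $X$ and $Q_k$ shows that $J-t$ is colorable as well.

Thus a critical subgraph of $J$ contains $v$ and $t$, and their degrees have a smaller sum. This contradiction shows that $\deg u=2$, and likewise $\deg v=2$. The two vertices are not adjacent, since an edge between them could always be colored last.

Delete $u$ and $v$, and keep their edges as the two cables. They cannot both be active, as $X$ has no coloring. A coloring of $X-u$ extends to the cable of $u$. After permuting colors, the cable of $v$ is on and the cable of $u$ has colors $(c,c)$ for some $c$.

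Let $c'\ne c$ satisfy $\{c,c'\}\ne\{2,3\}$. Exchange $c$ and $c'$ along the maximal two-colored path that starts with the first edge of the cable of $u$. The cable of $v$ stays active, so the path must end with the second edge of the cable of $u$. That cable now has colors $(c',c')$, and the other cable is unchanged. At most two such steps turn the cable of $u$ off. The second coloring is obtained symmetrically. ∎

**The splitter.** Write the Petersen graph with edges $u_iu_{i+1}$, $v_iv_{i+2}$ and spokes $u_iv_i$, for $i\in\mathbb Z_5$. Give each spoke multiplicity $d-2$. Delete $u_0$ and $v_0$, and cut the edge $v_1v_4$. This leaves three cables:

- $L=(\ell_1,\ell_4)$, at $u_1$ and $u_4$;
- $R=(r_3,r_2)$, at $v_3$ and $v_2$;
- $C=(c_1,c_4)$, at $v_1$ and $v_4$.

**Lemma 14.** *In every coloring of the splitter, $C$ is active if and only if at least one of $L$ and $R$ is active.*

*Proof.* The splitter has eight vertices, all of degree $d$. So each color occurs an even number of times on the six dangling edges. In particular, if $L$ and $R$ are inactive, then so is $C$.

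If $C$ is inactive, then either $L$ and $R$ are both inactive, or they carry the same two distinct colors. In the latter case we could restore $v_1v_4$, $u_0$ and $v_0$, and obtain a coloring that contradicts Observation 12. ∎

A coloring of the non-spoke edges extends to the spokes when, for each $i$, the vertices $u_i$ and $v_i$ see the same two distinct colors. Checking $i=1,\dots,4$ shows that both of the following patterns extend.

- $\mathrm I(\alpha,\beta,\gamma)$, for $\gamma\notin\{\alpha,\beta\}$. Put $\alpha$ on $\ell_1,c_1$. Put $\beta$ on $\ell_4,v_2v_4,u_2u_3,r_3$. Put $\gamma$ on $c_4,u_3u_4,v_1v_3,u_1u_2,r_2$. Then $C=(\alpha,\gamma)$, $L=(\alpha,\beta)$ and $R=(\beta,\gamma)$.
- $\mathrm{II}(\gamma,\delta)$, for $\delta\notin\{2,\gamma\}$. Put $2$ on $\ell_1,c_1,r_2,r_3,u_2u_3$. Put $\gamma$ on $\ell_4,c_4$. Put $\delta$ on $u_1u_2,v_2v_4,u_3u_4,v_1v_3$. Then $C=L=(2,\gamma)$ and $R=(2,2)$.

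The three *standard* colorings of a splitter are listed below.

| coloring | $C$ | $L$ | $R$ | edges of color 1 |
|---|---|---|---|---|
| $\mathrm{II}(2,3)$ | off | off | off | one in each spoke |
| $\mathrm{I}(2,2,3)$ | on | off | on | one in each spoke |
| $\mathrm{II}(3,1)$ | on | on | off | $u_1u_2,\ v_2v_4,\ u_3u_4,\ v_1v_3$ |

**The duplicator.** Take splitters $S,S',S''$. Join $L$ of $S$ to $C$ of $S'$, and join $R$ of $S$ to $C$ of $S''$. The input is $C$ of $S$. The outputs are $L$ of $S'$ and $R$ of $S''$. The other two cables are unused. By Lemma 14, if an output is active, then so is the input.

The duplicator has two standard colorings. In the first, all three splitters use $\mathrm{II}(2,3)$, and the input and outputs are off. In the second, $S,S',S''$ use $\mathrm I(2,1,3)$, $\mathrm I(2,3,1)$ and $\mathrm I(1,2,3)$, respectively, and the input and both outputs are on.

The standard colorings of an excluder are the two given by Lemma 13.

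*Proof of Proposition 11.* For each variable, take an excluder whose cables represent its two literals. Distribute the cable of each literal to its occurrences by a binary tree of duplicators. At each occurrence, join the arriving cable to $C$ of a new splitter, called a *valve*, and leave $R$ unused.

For each clause, take a binary tree of splitters, each joined by $C$ to $L$ or $R$ of its parent. Both edges of the root cable end at one new vertex, so that this cable is always active. Join the leaf cables to the cables $L$ of the valves of the clause.

In any coloring, Lemma 14 shows that each clause tree has an active leaf. The cable of the corresponding literal is then active too. No excluder has two active cables, so the formula is satisfiable. This proves (b).

Given a satisfying assignment, turn on the cables of the true literals and turn off those of the false ones. In each clause, choose one true occurrence and turn on the path from the root to it. The valve of this occurrence has $C$ and $L$ on, the valves of the other true occurrences have $C$ and $R$ on, and the remaining valves are off. This is a coloring that is standard on every gadget.

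No edge between gadgets receives color 1 in such a coloring. Within a gadget, the pairs of vertices joined by color 1 in its standard colorings form a union of two matchings, which is bipartite. Choose the signs according to these bipartitions. They do not depend on the assignment, and (a) follows.

For (c), replace each edge $uv$ with equal signs by edges $uz$ and $z'v$ and by $d-1$ parallel edges $zz'$. Give $z$ the sign of $u$ and $z'$ the opposite sign. This preserves (a) and (b), and the edges with equal signs now form stars.

Finally, each valve and each duplicator has a pendant vertex, and each clause tree has its root vertex. Each component of an excluder has a dangling edge, because critical graphs are connected. So every component of $Y$ has a vertex of degree less than $d$. ∎

*Proof of Theorem 1.* Let $H=T^{\uparrow d}$. It has a single sort, and it has a vertex $v$ with at least $d-1$ semi-edges. Number the darts at $v$ by $[d]$ so that the darts $2,\dots,d$ are semi-edges.

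Write $\Phi$ as an equivalent CNF formula of linear size, and let $Y$ be given by Proposition 11. Regard $Y$ as a skeleton in which edges with equal signs are straight links and edges with opposite signs are folded links. Join a free port in each component of $Y$, by a folded link, to a new terminal of the comb of $x_v$ in $Z_\Phi$. Let $Z$ be the resulting skeleton, and put $G=G^*(Z)$, with the chain placed on a link of $Z_\Phi$. By Lemma 7, $G$ is connected, simple and $d$-regular, and has girth at least $g$.

Suppose that $\Phi$ is satisfiable. Assign $v$ to every node of $Y$. Label the ports of its edges by their colors from Proposition 11(a), and label its other ports by the remaining darts. Every straight link of $Y$ receives a semi-edge, which is its own reverse. Since $x_v$ has value $v$, the comb property lets us combine this with the labeling of $Z_\Phi$. Hence $G$ covers $H$.

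Suppose that $\Phi$ is not satisfiable, and that $G$ covers a graph $K$ not isomorphic to $G$. By Lemma 10, $K$ has no fork, so it is the dipole or has one vertex. If $K$ has no loop, then $G$ is $d$-edge-colorable.

In that case, each $z^-$ has an odd number of vertices and is left by $d$ edges, so these edges have distinct colors. Keep $z^+$ for each positive vertex $z$ of $Y$, and contract $z^-$ for each negative one. The edges between these parts form a copy of $Y$, and they are properly colored. This contradicts Proposition 11(b). Thus $K$ has one vertex and at least one loop. ∎

## 7 Concluding remarks

We have shown that the promise covering problem is NP-hard for every regular tree of degree at least three and every graph it covers. We have also classified the problem for all regular graphs of degree at least three when inputs are bipartite. Irregular targets without a fork are not addressed here.

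For regular graphs and arbitrary inputs, the classification falls short of completeness in one case. If $K$ is the dipole or has one vertex and at most one semi-edge, then $K$-COVER is itself polynomial-time solvable [4]. If $H$ is bipartite and $K$ has one vertex, it suffices to test whether the input is regular of the right degree and bipartite. Corollary 3 leaves only the following.

**Problem.** Let $H$ be a connected non-bipartite regular graph of degree at least three that covers a one-vertex graph $K$ with at least two semi-edges. Is $(H,K)$-COVER always NP-hard?

For $d\ge4$ we also do not know whether the no-instances of Theorem 1 can be required to have no two disjoint perfect matchings. This would remove all one-vertex exceptions but the unavoidable one.
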